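\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\ts}{\otimes}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\sc Proof.} }{\ \rule{4pt}{4pt}\par\medskip}

\title{Dirac Operators on the Standard Podle\'s Sphere\\ and on Quantum Flag Manifolds, without Equivariance}
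\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\k abrowski and Sitarz classified the equivariant Dirac operators on the standard Podle\'s sphere. We show that for $0<q<1$ the symmetry need not be assumed: up to bounded terms it follows from the first order condition. On the sphere this holds as soon as $D$ sends polynomial spinors into a Sobolev space of order $s>1$, and it fails for $s=1$. On every quantum flag manifold of a simple group of higher rank, every first order operator on the polynomial sections of a homogeneous bundle is equivariant up to bounded terms and generators of the maximal torus.
\end{abstract}

\section*{1. Introduction.}

On the commutative sphere the axioms of a real spectral triple \cite{Co} leave the metric free, and a symmetry assumption is needed to select the round one. Under such an assumption D\k abrowski and Sitarz \cite[Theorem 8]{DS} proved that the standard Podle\'s sphere has exactly one family $D_z$, $z\in\C\setminus\{0\}$, of Dirac operators.

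In this paper we drop the assumption. We find all Dirac operators with polynomial coefficients, and the exact Sobolev regularity above which every Dirac operator is a bounded perturbation of some $D_z$ (Theorem \ref{sphere}). We then prove the corresponding rigidity for all homogeneous bundles over all quantum flag manifolds of simple groups of higher rank (Theorem \ref{flag}). Throughout, $0<q<1$ and $\N=\{0,1,\dots\}$.

\section*{2. The standard quantum sphere and its spinors.}

We use the generators $a,b$ of $\CA(SU_q(2))$ from \cite{DS}. Let $L_n$ be the part of degree $n$, where $a,b^*$ have degree $1$ and $a^*,b$ have degree $-1$. The algebra of the sphere is $\CA=L_0$. We take the antiunitary reality operator, that is, $p=1$ in \cite[Lemma 6]{DS}. Constant phases in $z$ and $J$ will play no role.

Schm\"udgen and Wagner \cite[Section 3]{SW} realize the triple of \cite{DS} on $L_{-1}\oplus L_1$ with the scalar product of the Haar state. There $J$ is the modular conjugation times the grading $\gamma$, and $D_1$ acts on $L_{-1}$ as the twisted derivation with $\partial b=a$, $\partial a^*=-qb^*$, $\partial a=\partial b^*=0$. Evaluating on the generators, one finds
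$$(1-q^2)\,\partial\xi=ab^{-1}\xi-q^{-n}\xi\, ab^{-1},\qquad \xi\in L_n .$$
For $n=0$ this formula is in \cite{SW}.

Represent $a$ by $\al$, and both $b$ and $b^*$ by $\be$, where on $\ell^2(\N)$
$$\al e_n=c_ne_{n+1},\qquad c_n=(1-q^{2n+2})^{1/2},\qquad \be e_n=q^ne_n .$$
Thus $\be\al=q\al\be$, $\al\al^*=1-\be^2$, $\al^*\al=1-q^2\be^2$, and $\prod_n c_n>0$. We write $\al^{-k}$ for $\al^{*k}$. The Haar state on $\CA$ is $y\mapsto(1-q^2)\Tr(y\be^2)$, so $\xi\mapsto\xi\be$ identifies the completion of $L_{\mp1}$ with the space $HS$ of Hilbert--Schmidt operators. The algebra and the polynomial spinors become
$$\CA=\spn\{\al^k\be^{|k|+2j}\},\qquad \Gamma_\pm=\spn\{\al^k\be^{1+|k\pm1|+2j}\}\qquad(k\in\mathbb Z,\ j\in\N).$$
Spinors of spin at most $l$ are polynomials of degree at most $2l$, so they involve only monomials with $|k|+j\le l+\frac12$.

The algebra acts on $\CH=HS\oplus HS$ by left multiplication, $\gamma=1\oplus(-1)$, and $J(\xi,\eta)=(-\eta^*,\xi^*)$. The space $\Gamma=\Gamma_+\oplus\Gamma_-$ is the space $V\oplus V$ of \cite{DS}. It consists of band matrices, so for any infinite matrix $T$ we may put
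$$D^T(\xi,\eta)=([T^*,\eta],[T,\xi]),\qquad(\xi,\eta)\in\Gamma .$$
Then $D_z$ is the closure of $D^{zT_1}$, where $T_1=(1-q^2)^{-1}\al\be^{-1}$. By the $k$-th diagonal of a matrix we mean its entries $(m,n)$ with $m-n=k$.

\section*{3. Real spectral triples for \boldmath$S^2_q$.}

We call an operator $D$ on $\CH$ \emph{admissible} if it meets all the requirements of \cite{DS} other than equivariance:
\begin{itemize}
\item $D$ is selfadjoint, has compact resolvent, and $\Gamma\subset\Dom D$;
\item $D\gamma=-\gamma D$ and $DJ=JD$;
\item for $y\in\CA$, the commutator $[D,y]$ is bounded and commutes with $J\CA J^{-1}$.
\end{itemize}
For a bounded matrix $T'$ put $\omega_{T'}(\xi,\eta)=(T'^*\eta,T'\xi)$. The operator
\begin{equation}\label{fluct}
D_z+\omega_{T'}+J\omega_{T'}J^{-1},\qquad z\neq0,
\end{equation}
is admissible, and equals $D^{zT_1+T'}$ on $\Gamma$.

\begin{lemma}\label{comm}
Every admissible $D$ equals $D^T$ on $\Gamma$ for a matrix $T$, which is unique up to adding a scalar.
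\end{lemma}
\begin{proof}
Let $D_+$ be the part of $D$ going from the first copy of $HS$ to the second. The bounded operator $[D_+,y]$ commutes with right multiplications by $\CA$, and $\CA$ is irreducible on $\ell^2(\N)$. Hence $[D_+,y]$ is left multiplication by a bounded operator $\delta(y)$, and $\delta$ is a derivation.

Put $T_{mn}=\delta(\be^2)_{mn}/(q^{2n}-q^{2m})$ for $m\ne n$, and $\delta'=\delta-[T,\cdot\,]$. Whatever the diagonal of $T$ is, $\delta'(\be^2)$ is a diagonal matrix $(d_n)$. Write $w=\al\be$. Apply $\delta'$ to $\be^2w=q^2w\be^2$ and to the adjoint relation. We find that $\delta'(w)$ and $\delta'(w^*)$ lie on the diagonals $1$ and $-1$, and that $d_{n+1}=q^2d_n$. Applying $\delta'$ to $ww^*=q^{-2}(\be^2-\be^4)$ and taking the entry $(0,0)$ gives $d_0=0$. Now choose the diagonal of $T$ so that $\delta'(w)=0$. Then $w^*w=\be^2-q^2\be^4$ gives $\delta'(w^*)=0$. So $\delta=[T,\cdot\,]$.

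Since $D$ is symmetric and commutes with $J$, the bilinear form $\Tr(\xi'D_+\xi)$ on $\Gamma_+$ is antisymmetric. Therefore
$$\Tr(\xi'D_+(\xi y))=-\Tr\big(y(D_+\xi')\xi\big)=\Tr(y\xi'D_+\xi)+\Tr(\delta(y)\xi'\xi),$$
that is, $D_+(\xi y)=(D_+\xi)y+\xi\delta(y)$. It follows that $R\xi=D_+\xi-[T,\xi]$ is an $\CA$-bimodule map from $\Gamma_+$ to matrices. The matrix $R(\be^2)$ commutes with $\be^2$ and satisfies $R(\be^2)w=q^2wR(\be^2)$, so it equals $c\be^2$ for some $c\in\C$. As sets of matrices $\Gamma_+\subset\CA$. Thus $(R\xi)\be^2=\xi R(\be^2)$ and $R\xi=c\xi$. Finally, $\Tr(\be^2D_+\be^2)=0$ gives $c=0$.

The other half of $D$ is determined by $J$. A matrix commuting with $\be^2$ and $\al^*\be$ is scalar, which gives uniqueness.
\end{proof}

\begin{lemma}\label{decay}
Let $1<s<2$ and $(0,\eta)\in\Dom|D_1|^s$. There are $\kappa\in\C$ and $C>0$ such that $|(\eta-\kappa\al\be)_{mn}|\le Cq^{s\max(m,n)}$.
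\end{lemma}
\begin{proof}
The spin $l$ component $\eta_l$ has norm $O(q^{sl})$. List its $k$-th diagonal by $i=\min(m,n)$, and put $M=\max(m,n)=i+|k|$. The entries are
$$c_i\cdots c_{i+|k|-1}\;q^{pi}P(q^{2i}),\qquad p=1+|k-1|,$$
where $P$ is a polynomial of degree at most $d=l+\frac12-|k|$. Hence $|P(q^{2i})|\le Cq^{-pd}\|\eta_l\|$ for $0\le i\le d$. Here and below the constants do not depend on $k,l$. On the disc $|y|\le q^{2d}$ the Lagrange polynomials of these nodes satisfy
$$\prod_{j\ne i}\frac{|y-q^{2j}|}{|q^{2i}-q^{2j}|}\le q^{(d-i)(d-i+1)}\prod_{j\neq i}\frac{1+q^{2(d-j)}}{1-q^{2|i-j|}}\le Cq^{(d-i)(d-i+1)} .$$
So $|P(y)|\le Cq^{-pd}\|\eta_l\|$ on this disc.

If $k\ne1$, then $p\ge2$. If $k=1$, put $\kappa_l=P(0)=O(q^{(s-1)l})$; the Schwarz lemma gives $|P(y)-\kappa_l|\le Cq^{-3d}|y|\,\|\eta_l\|$ on the disc. Since $i-d=M-l-\frac12$, we obtain
$$|(\eta_l-\kappa_l\al\be)_{mn}|\le Cq^{2(M-l)+sl}\qquad\text{for } l<M.$$
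For $l>M$ the same entry is at most $C(q^{sl}+q^{(s-1)l+M})$. Sum over $l$, with $\kappa=\sum_l\kappa_l$.
\end{proof}

We can now state the result for the sphere.

\begin{theorem}\label{sphere}
{\rm(a)} If $D$ is admissible and $D\Gamma\subset\Dom|D_1|^s$ for some $s>1$, then $D$ has the form \eqref{fluct}. In particular $D-D_z$ is bounded.

{\rm(b)} There is an admissible $D$ with $D\Gamma\subset\Dom D_1$ such that $D-D_z$ is unbounded for every $z\in\C$.

{\rm(c)} The admissible operators with $D\Gamma\subset\Gamma$ are exactly the closures of $D^T$, where
$$T\in\Gamma_-\be^{-2}=\spn\{\al^k\be^{|k-1|-1+2j}: k\in\mathbb Z,\ j\in\N\}$$
and the coefficient of $\al\be^{-1}$ in $T$ is nonzero.
\end{theorem}
\begin{proof}
(a) We may assume $s<2$. Take $T$ from Lemma \ref{comm}, and apply Lemma \ref{decay} to $[T,\be^2]$ and $[T,\al^*\be]$. We have
\begin{align*}
[T_1,\be^2]&=\al\be,& [\al^2,\be^2]&=(1-q^4)\al^2\be^2,\\
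[T_1,\al^*\be]&=-q\be^2,& [\al^2,\al^*\be]&=(1-q^2)\al\be-(1-q^4)\al\be^3 .
\end{align*}
So for suitable $z,z'$ both commutators of $T''=T-zT_1-z'\al^2$ have entries $O(q^{s\max(m,n)})$:
\begin{equation}\label{two}
|q^{2n}-q^{2m}|\,|T''_{mn}|\le Cq^{s\max(m,n)},\qquad
|c_nq^nT''_{mn}-c_mq^mT''_{m+1,n+1}|\le Cq^{s\max(m,n)} .
\end{equation}
Let $\tau_i$, $i=\min(m,n)$, be the entries of the $k$-th diagonal of $T''$. We claim that $|\tau_i|\le Cq^{s|k|}$ uniformly in $i$ and $k$.

For $k\le0$ the second inequality gives $|\tau_{i+1}|\le c_i^{-1}|\tau_i|+Cq^{s|k|+(s-1)i}$. For $k<0$ the first one gives $|\tau_0|\le Cq^{s|k|}$. The claim follows for $k\le 0$, because $s>1$ and $\prod c_i>0$.

For $k>0$ we get $|\tau_i|\le c_i^{-1}q^k|\tau_{i+1}|+Cq^{sk+(s-1)i}$, and by iteration
$$|\tau_i|\le Cq^{kj}|\tau_{i+j}|+Cq^{sk}.$$
By the first inequality in \eqref{two}, the first term is $O(q^{(k+s-2)j})$, which tends to $0$ as $j\to\infty$. This proves the claim.

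Summing over $k$, we see that $T''$ is bounded, and hence so is $T'=T-zT_1$. Thus $D^T$ is essentially selfadjoint and $D$ is its closure. Compactness of the resolvent forces $z\neq0$.

(b) Let $fe_n=\log(n+1)e_n$. The operator $D^f$ exchanges the two copies of $HS$ and multiplies the entry $(m,n)$ by $\log\frac{m+1}{n+1}$. So it is symmetric and unbounded. This factor has modulus at most $|m-n|$, and each weight vector of spin $l$ lies on a single diagonal, with $|m-n|\le l+\frac12$. The eigenvalues of $D_1$ grow exponentially in $l$, so $D^f$ is $D_1$-bounded with relative bound zero.

By the Kato--Rellich theorem $D=D_1+D^f$ is selfadjoint on $\Dom D_1$, with compact resolvent. It is admissible, because $[f,y]$ is bounded for $y\in\CA$. The operator $D-D_z=D_{1-z}+D^f$ is unbounded for every $z$.

For $\xi\in\Gamma_\pm$ the band matrix $[f,\xi]$ has entries $O(q^n/(n+1))$. Its products with $T_1$ and $T_1^*$, on either side, are therefore Hilbert--Schmidt. Pairing with the core $\Gamma$ shows that $D^f\Gamma\subset\Dom D_1$.

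(c) Let $D\Gamma\subset\Gamma$, and let $T_{(k)}$ be the $k$-th diagonal of $T$. Since $[T_{(k)},\be^2]=(1-q^{2k})T_{(k)}\be^2$, the off-diagonal part of $T$ lies in $\Gamma_-\be^{-2}$. Next, $[T_{(0)},\al^*\be]\in\al^*\be^3\C[\be^2]$. This says that $T_{n-1,n-1}-T_{nn}$ is a polynomial in $q^{2n}$ without constant term, so $T_{(0)}\in\C[\be^2]$. Thus $T\in\Gamma_-\be^{-2}$. The only unbounded monomial in this space is $\al\be^{-1}$, so its coefficient is nonzero.

Conversely, such a $T$ gives an operator \eqref{fluct}, and it remains to check that $[T,\Gamma_+]\subset\Gamma_-$. For monomials $\al^k\be^p\in\Gamma_-\be^{-2}$ and $\al^{k'}\be^{p'}\in\Gamma_+$ we have $p+p'\in|k+k'|+2\N$ and
$$[\al^k\be^p,\al^{k'}\be^{p'}]\in\al^{k+k'}\be^{p+p'}\big(q^{pk'}-q^{p'k}+\be^2\C[\be^2]\big).$$
All these monomials belong to $\Gamma_-$, except for the lowest one when $p+p'=-k-k'$. But $p\ge-k$ and $p'\ge-k'$, so in that case $p=-k$, $p'=-k'$, and its coefficient vanishes.
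\end{proof}

\begin{remark}\rm
For $q<1$ this contains \cite[Theorem 8]{DS}. An equivariant $D$ preserves spin and weight, so $[T,\be^2]=z\al\be$ and $[T,\al^*\be]\in\C\be^2$. The first condition makes $T-zT_1$ diagonal, and the second makes it scalar. For $q=1$ there is no rigidity, as the conformally rescaled operators $kD_1k$, with $k$ a positive polynomial, show.
\end{remark}

\section*{4. Quantum flag manifolds and their symmetry.}

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\mathfrak h$, simple roots $\al_i$, fundamental weights $\varpi_i$, and $\rho=\sum\varpi_i$. Let $P\supset Q$ be the weight and root lattices and $w_0$ the longest Weyl group element. We take $U=U_q(\mathfrak g)$ as in \cite{Ja}, with $q_i=q^{(\al_i,\al_i)/2}$ and
$$\Delta K_i=K_i\ts K_i,\qquad\Delta E_i=E_i\ts1+K_i\ts E_i,\qquad \Delta F_i=F_i\ts K_i^{-1}+1\ts F_i .$$
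A vector has weight $\nu\in P$ if $K_i$ acts on it by $q^{(\al_i,\nu)}$. Finite dimensional modules are always assumed to be spanned by weight vectors; they are completely reducible. We use the standard fact that a weight vector killed by high powers of all $E_i$ and $F_i$ generates a finite dimensional module (cf.\ \cite[3.5 and 6.3]{Lu}).

Let $A$ be the Hopf $*$-algebra of matrix coefficients $c_{f,v}(h)=f(hv)$, with the actions
$$h\la a=a_{(1)}\langle h,a_{(2)}\rangle,\qquad a\ra h=\langle h,a_{(1)}\rangle a_{(2)}.$$
If $v$ has weight $\nu$ and $f$ is supported on the weight $\mu$, we say that $c_{f,v}$ has \emph{biweight} $(\mu,\nu)$ and \emph{degree} $\nu-\mu$. We view $H\in\mathfrak h$ as the functional $c_{f,v}\mapsto\nu(H)f(v)$.

For a dominant $\lambda$ let $v_\lambda$ be a highest weight vector of the simple module $V_\lambda$. The algebra $A$ is a noetherian domain, generated by the $c_{f,v_{\varpi_j}}$ and their adjoints \cite[9.1--9.2]{Jo}. Let $c=c_{f,v_\lambda}$ have biweight $(\mu,\lambda)$, and let $y\in A$ have biweight $(\mu',\nu')$. Triangularity of the braiding gives the well-known relation \cite[9.1]{Jo}
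\begin{equation}\label{LS}
yc=q^{(\lambda,\nu')-(\mu,\mu')}cy+\sum_k (c\ra e_k)(y\ra f_k),
\end{equation}
where $e_k$ and $f_k$ are polynomials without constant term in the $E_i$ and in the $F_i$, respectively.

We write $t_\lambda$ for $c$ when $\mu=\lambda$ and $f(v_\lambda)=1$, and $b_\lambda$ for a nonzero $c$ with $\mu=w_0\lambda$. If $\mu\ne\lambda$ we call $c$ a \emph{lower coefficient}. From \eqref{LS} and its adjoint,
\begin{gather}
t_\eta c=q^{(\lambda-\mu,\eta)}c\,t_\eta,\qquad c^*t_\eta^*=q^{(\lambda-\mu,\eta)}t_\eta^*c^*,\label{tc}\\
yb=q^{(\lambda,\nu')-(w_0\lambda,\mu')}\,by\qquad\text{both for } b=b_\lambda\text{ and for }b=b_\lambda^*.\label{normal}
\end{gather}
By \eqref{LS} and induction on $\mu$, the lower coefficients generate the same left and right ideal $\fa$. We have $t_\lambda t_\eta=t_{\lambda+\eta}$, and the antipode identities give $t_\lambda^*t_\lambda\equiv t_\lambda t_\lambda^*\equiv1$ modulo $\fa$. Hence restriction to the torus identifies $A/(\fa+\fa^*)$ with the group algebra $\C[P]=\spn\{e^\nu\}$. A character $\chi$ of this quotient will be called a \emph{torus character}, and we write $\chi^\nu=\chi(e^\nu)$.

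Fix a proper, possibly empty, subset $\Sigma\subset\{1,\dots,r\}$. Let $U_\Sigma$ be generated by all $K_i^{\pm1}$ and by $E_j,F_j$ with $j\in\Sigma$. The quantum flag manifold is
$$B=\{b\in A: h\la b=\ep(h)b\ \text{ for } h\in U_\Sigma\}.$$
It is finitely generated \cite[Section 3]{HK}, and $\Delta B\subset A\ts B$. Its symmetry is the action $\ra$, and \emph{equivariant} will mean commuting with $\ra$.

A finite dimensional $U_\Sigma$-module $W$ gives the homogeneous bundle $\Gamma(W)=(W\ts A)^{U_\Sigma}$. It is a $B$-bimodule under multiplication in $A$, and it carries the action $\ra$. We use the following facts from \cite{MS,Sch}, where $B^+=B\cap\ker\ep$:
\begin{itemize}
\item $A$ is a projective left $B$-module, and $B^+A$ is the annihilator of $U_\Sigma$;
\item multiplication identifies both $\Gamma(W)\ts_BA$ and $A\ts_B\Gamma(W)$ with $W\ts A$;
\item $M\mapsto M/B^+M$ is an equivalence from left $B$-modules with a compatible $A$-coaction to locally finite right $U_\Sigma$-modules, and these categories are semisimple.
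\end{itemize}

Finally, fix $i_0\notin\Sigma$. Let $A_n$ be the span of the homogeneous elements whose degree contains $\al_{i_0}$ with coefficient $n$.

\section*{5. Derivations from \boldmath$B$ to $A$.}

The first order condition will lead us to derivations $B\to A$. We study them with the help of modules over the Drinfeld double.

\begin{definition}
A crossed module is a left $U$-module with a right $A$-action satisfying the two equivalent conditions
\begin{align}
h(y\cdot a)&=(h_{(2)}y)\cdot(h_{(3)}\la a\ra Sh_{(1)}),\label{cr1}\\
(hy)\cdot a&=h_{(2)}\big(y\cdot(Sh_{(3)}\la a\ra h_{(1)})\big).\label{cr2}
\end{align}
An eigenvector is a nonzero weight vector $z$ with $z\cdot a=\chi(a)z$ for a torus character $\chi$. A vector $y$ is bounded above if $y\cdot A_n=0$ for $n\gg0$, and bounded below if $y\cdot A_n=0$ for $n\ll0$.
\end{definition}

A homogeneous element of $A$ shifts weights by its degree. By \eqref{cr2}, the vectors bounded above form a crossed submodule, and so do those bounded below. Eigenvectors are bounded on both sides.

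The space $\End_\C(A)$ is a crossed module under
$$(\varphi\cdot a)(x)=S(a_{(1)})\varphi(a_{(2)}x),\qquad (h\varphi)(x)=h_{(1)}\la\varphi(Sh_{(2)}\la x).$$
The left multiplications form a submodule $X$. It is $A$ with the actions $\la$ and $x\cdot a=S(a_{(1)})xa_{(2)}$. We put $\bar X=X/\C1$. As an $A$-module $X=\C1\oplus\ker\ep$, so $\bar X\cong\ker\ep$ as an $A$-module.

\begin{lemma}\label{eig}
Let $Z$ be a crossed module which is locally finite over $U$.

{\rm(a)} If $Z$ has a nonzero vector bounded above or below, then it has an eigenvector.

{\rm(b)} If an eigenvector is not $U$-invariant, then $|\chi^{\varpi_j}|>1$ for all $j$.

{\rm(c)} If $U$ acts trivially on $Z$, then $A$ acts through $\C[P/Q]$.
\end{lemma}
\begin{proof}
Let $z$ have weight $\nu$ and be killed by $\fa+\fa^*$. Fix $i$, and write $E=E_i$, $K=K_i$, $n=(\nu,\al_i^\vee)$. Put $t=t_{\varpi_i}$, $u=F_i\la t$ and $t'=u\ra E$. Then $E\la u=t$, and the image of $t'$ in $\C[P]$ is $e^{\varpi_i-\al_i}$. Formula \eqref{cr2} reads
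$$(Ey)\cdot a=y\cdot(a\ra E)+E\big(y\cdot(a\ra K)\big)-K\big(y\cdot(K^{-1}E\la a\ra K)\big).$$
So if $y$ is killed by $\fa$, then so is $Ey$. Moreover, $t\ra E=E\la t'$ is a lower coefficient, and $E\la t=t'\ra E=0$. For such $y$ we therefore have
$$(Ey)\cdot t=q_iE(y\cdot t),\quad (Ey)\cdot t'=q_i^{-1}E(y\cdot t'),\quad (Ey)\cdot u=y\cdot t'+q_iE(y\cdot u)-K(y\cdot t).$$
By induction,
\begin{equation}\label{rank1}
(E^kz)\cdot u=[k]_{q_i}\,E^{k-1}\big(z\cdot(t'-q_i^{\,n+2k-2}t)\big),\qquad k\geq1.
\end{equation}

(a) Let $y\ne0$ be bounded on one side. By \eqref{cr1}, $Z'=(Uy)\cdot A$ is a crossed submodule. The function $(\,\cdot\,,\varpi_{i_0})$ is bounded on one side on its set of weights. This set is invariant under the Weyl group. As $\mathfrak g$ is simple, $0$ is interior to the convex hull of the orbit of $\varpi_{i_0}$, so the set is finite.

A weight vector of $Z'$ with maximal $(\nu,\rho)$ is killed by $\fa$. The vectors killed by $\fa$ form an $A$-submodule spanned by weight vectors, and one of these with minimal $(\nu,\rho)$ is also killed by $\fa^*$. Call it $z$. If $E^kz=0$, repeated use of \eqref{rank1} gives
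$$z\cdot\prod_{j=0}^{k-1}(t'-q_i^{n+2j}t)=0.$$
So for each $i$ a nonzero polynomial in $e^{\al_i}$ kills $z$. Hence $z\cdot\C[P]$ is finite dimensional and contains an eigenvector.

(b) Let $e$ be maximal with $E^ez\neq0$. Then \eqref{rank1} with $k=e+1$ gives $\chi^{\al_i}=q_i^{-m_i}$, where $m_i=n+2e$. This is the weight of the $\mathfrak{sl}_2$-highest vector $E^ez$. So $m_i\ge0$, with equality only if $E_iz=F_iz=0$. Every $\varpi_j$ is a combination of all the $\al_i$ with strictly positive coefficients, and the assertion follows.

(c) All weights are zero, so $\fa+\fa^*$ kills $Z$. Now \eqref{rank1} with $k=1$ shows that $e^{\al_i}$ acts as $1$.
\end{proof}

For a torus character $\chi$ let $\sigma_\chi(a)=a_{(1)}\chi(a_{(2)})$. This automorphism multiplies an element of biweight $(\mu,\nu)$ by $\chi^\nu$.

\begin{lemma}\label{free}
No nonzero vector of $\bar X$ is bounded above or below.
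\end{lemma}
\begin{proof}
Otherwise $\bar X$ has an eigenvector. It is not invariant, by the Peter--Weyl decomposition, so $|\chi^{\varpi_1}|>1$. Its representative $x\in\ker\ep$ satisfies $xa=a_{(1)}(x\cdot a_{(2)})=\sigma_\chi(a)x$ for all $a$, and so does each bihomogeneous component of $x$. Taking $a=b_{\varpi_1}$ and $a=b_{\varpi_1}^*$, we get $\chi^{\varpi_1}=\chi^{-\varpi_1}$ from \eqref{normal}, a contradiction.
\end{proof}

The next lemma is the place where the rank matters.

\begin{lemma}\label{inner}
Let $r\ge2$, let $|\chi^{\varpi_j}|>1$ for all $j$, and put $\sigma=\sigma_\chi$. If a linear map $d:A\to A$ satisfies $d(aa')=d(a)a'+\sigma(a)d(a')$, then $d(a)=Ta-\sigma(a)T$ for some $T\in A$.
\end{lemma}
\begin{proof}
As $A$ is finitely generated, $d$ is a finite sum of bihomogeneous maps with the same property. So assume that $d$ shifts biweights by $(\mu,\nu)$, and put $\kappa_j=q^{(\varpi_j,\nu)-(w_0\varpi_j,\mu)}$. Since $\chi^{\varpi_j}\ne\chi^{-\varpi_j}$, we can choose $g_j\in\{b_{\varpi_j},b_{\varpi_j}^*\}$ such that $\sigma(g_j)=s_jg_j$ with $s_j\ne\kappa_j$.

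For bihomogeneous $a$ write \eqref{normal} as $ag_1=pg_1a$. Then $d(a)g_1=p\kappa_1g_1d(a)$, so applying $d$ gives
$$(1-s_1/\kappa_1)\,d(a)g_1=p\,d(g_1)a-\sigma(a)d(g_1).$$
Thus $d(a)=Ta-\sigma(a)T$ in the skew field of fractions of $A$, where $T=(1-s_1/\kappa_1)^{-1}d(g_1)g_1^{-1}$. In particular $d(g_2)=(1-s_2/\kappa_2)Tg_2$, so $T\in Ag_1^{-1}\cap Ag_2^{-1}$.

The module algebra structure $\la$ extends to the skew field of fractions \cite[Theorem 2.2]{SV}. The element $g_j$ is killed by $E_i$ and $F_i$ for $i\ne j$. So each $E_i$ and $F_i$ kills $g_1^{-1}$ or $g_2^{-1}$, and hence acts nilpotently on the weight vector $T$. Therefore $U\la T$ is finite dimensional, and
$$\mathcal J=\{x\in A:(U\la T)\,x\subset A\}$$
is a nonzero right ideal. It is $U$-stable, because $w(h\la x)=h_{(2)}\la((S^{-1}h_{(1)}\la w)x)$. So $\ep(\mathcal J)\ne0$ and $\Delta\mathcal J\subset\mathcal J\ts A$. For $x\in\mathcal J$ we get $\ep(x)1=x_{(1)}Sx_{(2)}\in\mathcal J$. Hence $1\in\mathcal J$ and $T\in A$.
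\end{proof}

\begin{proposition}\label{der}
Let $r\ge2$. Every derivation $\delta:B\to A$ has the form
$$\delta(b)=[x,b]+b\ra H+\partial(b),$$
where $x\in A$, $H\in\mathfrak h$, and $\partial$ is an equivariant derivation.
\end{proposition}
\begin{proof}
As $B$ is finitely generated and has $\la$-weight zero, we may assume that $\delta$ takes values in one $\la$-weight space. By projectivity there is $\varphi\in\End_\C(A)$ with $\varphi(ba)=\delta(b)a+b\varphi(a)$. Passing to a homogeneous component, we make $\varphi$ a weight vector. Then
\begin{equation}\label{phi}
\varphi\cdot b-\ep(b)\varphi=S(b_{(1)})\delta(b_{(2)})\in X,\qquad b\in B.
\end{equation}
In particular $\varphi\cdot B^+A\subset X$.

In the crossed module generated by $X$ and $\varphi$, choose a submodule maximal among those which meet $X$ exactly in $\C1$. Let $Y$ be the quotient and $\bar\varphi\in Y$ the image of $\varphi$. Then $\bar X\subset Y$, and every nonzero submodule of $Y$ meets $\bar X$ nontrivially. By Lemma \ref{free},
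\begin{equation}\label{nob}
\text{no nonzero vector of $Y$ is bounded above or below.}
\end{equation}

\emph{Step 1: $Y$ is locally finite over $U$.} Let $U_+$ be the Hopf subalgebra generated by $U_\Sigma$ and all $E_i$. Its annihilator $I_+$ is an ideal contained in $B^+A$, and it contains $A_n$ for all $n>0$. Since $A$ is noetherian, $I_+=GA$, where $G$ is the intersection of $I_+$ with a finite dimensional subcoalgebra. The space $G$ is stable under both actions of $U_+$.

By \eqref{cr2}, for $y\in U_+\bar\varphi$ the map $a\mapsto y\cdot a$ sends $G$ into $U(\bar\varphi\cdot G)$, a finite dimensional subspace of $\bar X$. By \eqref{nob} this map determines $y$. So $U_+\bar\varphi$ is finite dimensional, and the $E_i$ act nilpotently on $\bar\varphi$. The same argument applies to the $F_i$. Hence $U\bar\varphi$ is finite dimensional, and \eqref{cr1} shows that $Y=\bar X+(U\bar\varphi)\cdot A$ is locally finite.

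Put $Z=Y/\bar X$. It is generated by a vector killed by $I_+$, so all its vectors are bounded above. If $y\in Y$ lifts an eigenvector of $Z$ with character $\chi$, then
\begin{equation}\label{coc}
\theta(a)=y\cdot a-\chi(a)y\in\bar X\qquad\text{satisfies}\qquad \theta(aa')=\theta(a)\cdot a'+\chi(a)\theta(a').
\end{equation}

\emph{Step 2: every eigenvector of $Z$ is $U$-invariant.} Suppose that one is not. Regard $\theta$ as a map into $\ker\ep$, and put $d(a)=a_{(1)}\theta(a_{(2)})$. By \eqref{coc} and Lemma \ref{eig}(b), Lemma \ref{inner} applies to $d$. So $\theta(a)=S(a_{(1)})d(a_{(2)})=T\cdot a-\chi(a)T$ with $T\in X$. Then $y-\bar T$ is an eigenvector of $Y$, contrary to \eqref{nob}.

\emph{Step 3: $U$ acts trivially on $Z$.} Let $Z_1$ be the largest crossed submodule on which it does, and suppose $Z_1\neq Z$. By Lemma \ref{eig}(a), $Z/Z_1$ has an eigenvector, with character $\chi$. It is not invariant, by complete reducibility and the maximality of $Z_1$. So $|\chi(t)|>1$ for $t=t_\rho$.

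By Lemma \ref{eig}(c), $t$ and $t^*$ have finite order on $Z_1$. Hence the eigenvector lifts to a weight vector $z\in Z$ with $z\cdot t=\chi(t)z$. Let $c$ be a lower coefficient. By \eqref{tc}, $t$ multiplies $z\cdot c\in Z_1$ by a number of modulus greater than $1$. So $z\cdot\fa=0$, and consequently $z\cdot t^*=\chi(t)^{-1}z$. Next, $t^*$ multiplies $z\cdot c^*\in Z_1$ by a number of modulus less than $1$, so $z\cdot\fa^*=0$. Finally, $t$ multiplies $z\cdot t_\lambda-\chi^\lambda z\in Z_1$ by $\chi(t)$, so this vector vanishes too. Thus $z$ is an eigenvector of $Z$ which is not invariant, contrary to Step 2.

\emph{Step 4: the invariant vectors.} By Step 3 and Lemma \ref{eig}(c), we can write $\bar\varphi=\bar x+\sum y_\chi$. Here $x\in X$, and each $y_\chi\in Y$ is an invariant lift of an eigenvector whose character $\chi$ is trivial on $Q$. Such a $\chi$ is central in the dual algebra $A^*$, and $|\chi^\nu|=1$ for all $\nu$.

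Consider \eqref{coc} for $y=y_\chi$. By \eqref{cr1}, $h\theta(a)=\theta(h_{(2)}\la a\ra Sh_{(1)})$. Lift $\theta$ to a map $\tilde\theta:A\to X$ by the $U$-linear splitting of $X\to\bar X$, and put $\xi=\ep\circ\tilde\theta\in A^*$. Pairing with $U$ gives
$$\tilde\theta(a)=S(a_{(1)})\,\xi(a_{(2)})\,a_{(3)}.$$
The map $\tilde\theta$ satisfies the identity in \eqref{coc} modulo constants. Pairing with $U$ again, we see that this means that
$$\Omega=\Delta\xi-\xi\ts\ep-\chi\ts\xi\in(A\ts A)^*$$
commutes with $\Delta(U)$.

We need one observation. Let $\zeta\in A^*$ satisfy $\Delta\zeta=\zeta\ts\ep+\psi\ts\zeta$ for a torus character $\psi$. Then $\zeta$ is determined by its values on generators. If $\zeta(c)\ne0$ or $\zeta(c^*)\neq0$ for a lower coefficient $c$ of degree $\lambda-\mu$, then \eqref{tc} gives $\psi^\eta=q^{(\lambda-\mu,\eta)}$ for all $\eta$.

Since $\Omega$ commutes with $\Delta K_i$, this applies to $\zeta=K_i\xi K_i^{-1}-\xi$ with $\psi=\chi$. So $\zeta$ kills the lower coefficients and their adjoints. It also kills $t_\lambda$ and $t_\lambda^*$, which have degree zero. Hence $\xi$ commutes with the $K_i$.

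Since $\Omega$ commutes with $\Delta E_i$, the observation now applies to $\zeta=[\xi,E_i]$ with $\psi=\chi K_i$. This $\zeta$ is supported in degree $-\al_i$. Up to a scalar, exactly one of the generators $c_{f,v_{\varpi_j}}$, $c_{f,v_{\varpi_j}}^*$ has this degree. So either $\zeta=0$, or $\chi=\ep$ and $\zeta$ is a multiple of $E_i$.

Consequently there is $H_\chi\in\mathfrak h$ such that $\xi-H_\chi$ commutes with all $K_i$ and $E_i$. It then acts as a scalar on each $V_\lambda$, because $V_\lambda$ is generated under the $E_i$ by its lowest weight line. So it is central, and $\theta(a)$ is the class of $S(a_{(1)})(a_{(2)}\ra H_\chi)$.

Every torus character equals $\ep$ on $B$. With $H=\sum H_\chi$, equation \eqref{phi} therefore gives
$$S(b_{(1)})\delta(b_{(2)})=x\cdot b-\ep(b)x+S(b_{(1)})(b_{(2)}\ra H)+\ell(b)1$$
for some functional $\ell$ on $B$. Equivalently, $\delta(b)=[x,b]+b\ra H+b_{(1)}\ell(b_{(2)})$. The last term is equivariant, and it is a derivation because the other terms are.
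\end{proof}

\section*{6. Spectral triples for quantum flag manifolds.}

From now on $\Gamma=\Gamma(W)$. Fix a scalar product on $W$, and let $\CH$ be the closure of $\Gamma$ in $W\ts L^2(A)$, formed with the Haar state. Left and right multiplications by elements of $A$ are bounded on $L^2(A)$, the latter by the modular property. A linear map $D:\Gamma\to\Gamma$ is \emph{of first order} if $[D,b]$ is right $B$-linear for every $b\in B$. When a reality operator implements the right action, this is the first order condition.

Here is the result in higher rank.

\begin{theorem}\label{flag}
Let $\mathfrak g$ be simple of rank $r\ge2$, and let $\Sigma$ and $W$ be arbitrary. The first order operators on $\Gamma(W)$ are exactly the sums
\begin{equation}\label{dec}
D=D_0+\Theta+\omega+\omega',
\end{equation}
where
\begin{itemize}
\item $D_0$ is an equivariant first order operator;
\item $\Theta\psi=\sum_jC_j(\psi\ra H_j)$, with $H_j\in\mathfrak h$ and $C_j$ equivariant bimodule endomorphisms of $\Gamma$;
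\item $\omega$ is a right $B$-linear and $\omega'$ a left $B$-linear endomorphism of $\Gamma$.
\end{itemize}
The operators $\omega$ and $\omega'$ are bounded.
\end{theorem}
\begin{proof}
Such sums are clearly of first order. Since $\Gamma\ts_BA=W\ts A$, the right $B$-linear endomorphisms of $\Gamma$ are the left multiplications by those matrices in $\End W\ts A$ which commute with $U_\Sigma$. Call this algebra of matrices $\mathcal M$. Similarly, the left $B$-linear endomorphisms are right multiplications by matrices over $A$. So both kinds are bounded.

The algebra $\mathcal M$ consists of the invariants of the locally finite $U_\Sigma$-action
$$h(e\ts a)=h_{(1)}\,e\,Sh_{(3)}\ts h_{(2)}\la a .$$
The projection $\Pi$ onto these invariants is an equivariant $B$-bimodule map, and it preserves $\End W\ts1$.

Let $D$ be of first order. Then $b\mapsto[D,b]\in\mathcal M$ is a matrix of derivations $B\to A$. By Proposition \ref{der},
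$$[D,b]=[\omega,b]+\sum_jC_j\ts(b\ra H_j)+\partial(b),$$
where $\omega\in\End W\ts A$, $C_j\in\End W$, and $\partial$ is an equivariant derivation. Applying $\Pi$, we may assume that $\omega$, $C_j\ts1$ and all $\partial(b)$ lie in $\mathcal M$. This defines $\omega$ and $\Theta$.

By semisimplicity, the multiplication $B\ts\Gamma\to\Gamma$ has an equivariant left $B$-linear section $\psi\mapsto\sum b_k\ts\psi_k$. Put $D_0\psi=\sum\partial(b_k)\psi_k$. Then $D_0$ is equivariant and $[D_0,b]=\partial(b)$. So $\omega'=D-D_0-\Theta-\omega$ is left $B$-linear.
\end{proof}

\begin{corollary}\label{triples}
Let $r\geq2$, and let $D:\Gamma\to\Gamma$ be symmetric and of first order.

{\rm(a)} The four terms of \eqref{dec} can be chosen symmetric, and $D$ is essentially selfadjoint. If $(B,\CH,D)$ is a spectral triple, then $(B,\CH,D_0)$ is an equivariant spectral triple.

{\rm(b)} Let $D$ be odd for the grading $\gamma$ given by an orthogonal decomposition $W=W_+\oplus W_-$ into modules with no common constituent. Then we can take $\Theta=0$ and the other terms odd. In particular $D-D_0$ is bounded.

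{\rm(c)} In addition, let $J$ be an antiunitary preserving $\Gamma$, with $J^2=\pm1$, $J\gamma=\pm\gamma J$ and $JD=\epsilon DJ$, $\epsilon=\pm1$. Suppose that $J$ exchanges the left and right actions of $B$ and normalizes the action of $U$. Then we can arrange that
$$D=D_0+\omega+\epsilon J\omega J^{-1},\qquad JD_0=\epsilon D_0J .$$
\end{corollary}
\begin{proof}
The space $\Gamma$ is the orthogonal sum of its finite dimensional Peter--Weyl blocks, and the orthogonal projection onto $\CH$ maps $W\ts A$ to $\Gamma$. So each term of \eqref{dec} has a formal adjoint on $\Gamma$. The left action of $B$, the right action of $B$ and the action of $U$ are each closed under adjoints. Hence the adjoint of each term is of the same kind, and we may average \eqref{dec} with its adjoint. Then $D_0+\Theta$ is symmetric and preserves the blocks, which gives essential selfadjointness.

If $D$ has compact resolvent, so does $D_0+\Theta$. On each $\ra$-weight space $\Theta$ is bounded, so $D_0$ has compact resolvent there. Every simple $U$-module has a weight which is zero or minuscule, and there are finitely many such weights. As the spectral projections of $D_0$ are equivariant, those of bounded intervals have finite rank. The commutators $[D_0,b]\in\mathcal M$ are bounded. This proves (a).

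For (b), take the odd part of each term. There are no nonzero equivariant bimodule maps between $\Gamma(W_+)$ and $\Gamma(W_-)$, so $\Theta$ disappears. For (c), average $D$ with $\epsilon JDJ^{-1}$. Conjugation by $J$ preserves the equivariant first order operators, and exchanges the left and right $B$-linear ones.
\end{proof}

The hypothesis on $W$ in (b) holds for the Dolbeault spinors of every irreducible flag manifold, twisted by any line bundle, because the centre of the Levi factor separates the degrees of forms.

For projective spaces we obtain an explicit list. D'Andrea and D\k abrowski \cite{DD} construct on $\C P^n_q$, for each $N\in\mathbb Z$, an equivariant complex of twisted $(0,k)$-forms $\bar\partial_k:\Gamma(W_k)\to\Gamma(W_{k+1})$, $0\le k<n$. Here $W_k$ is the $k$-th exterior power of an $n$-dimensional simple module $W'$, twisted by a character, and $[\bar\partial_k,b]$ is exterior multiplication by $\bar\partial b$. They prove that $\sum_k(\bar\partial_k+\bar\partial_k^\dagger)$ has compact resolvent.

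\begin{corollary}
Let $n\ge2$. The odd symmetric first order operators on $\bigoplus_k\Gamma(W_k)$ whose closures have compact resolvent are exactly
$$\sum_{k=0}^{n-1}\big(z_k\bar\partial_k+\bar z_k\bar\partial_k^\dagger\big)+\omega+\omega',\qquad z_0,\dots,z_{n-1}\in\C\setminus\{0\},$$
with $\omega,\omega'$ odd, symmetric, and as in Theorem \ref{flag}.
\end{corollary}
\begin{proof}
By Corollary \ref{triples} it suffices to treat an equivariant $D_0$. Put $\partial(b)=[D_0,b]\in\mathcal M$. Applying $\ep$ to $\partial(b)\psi$ gives a $U_\Sigma$-linear map
$$B^+/(B^+)^2\ts\Gamma/B^+\Gamma\to\Gamma/B^+\Gamma .$$
If this map vanishes, then $\ep\circ\partial=0$, so $\partial=0$ by equivariance. Then $D_0$ is left $B$-linear, equivariant and odd, hence zero.

By \cite{HK}, $B^+/(B^+)^2\cong W'\oplus W'^*$. By the Pieri rule the space of maps as above has dimension $2n$. So the $\bar\partial_k$ and $\bar\partial_k^\dagger$ form a basis of the odd equivariant first order operators, and $D_0$ has the stated form with $z_k\in\C$.

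We have $D_0^2=\sum_k|z_k|^2(\bar\partial_k^\dagger\bar\partial_k+\bar\partial_k\bar\partial_k^\dagger)$. So the resolvent is compact, by \cite{DD}, if no $z_k$ vanishes. If $z_k=0$, then $D_0$ kills the range of $\bar\partial_k$. This range is infinite dimensional, because a nonzero right $B$-linear map $[\bar\partial_k,b]$ has infinite rank.
\end{proof}

\section*{7. Conclusions.}

On the quantum sphere the roundness of the Dirac operator is a consequence of the other axioms and of a small amount of regularity. By Theorem \ref{sphere}(b) the regularity cannot be omitted, and the exponent $s>1$ cannot be lowered.

The earlier Dirac operators on quantum flag manifolds \cite{DS,SW,Kr1,DD,DOS,Ma} are all equivariant by construction, and the classification of differential calculi in \cite{HK} assumes covariance. Theorems \ref{sphere} and \ref{flag} describe what these assumptions leave out. The isospectral triples of \cite{DDLW} satisfy the first order condition only up to infinitesimals, and so are not covered by our results.

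Derivations of quantum $SL_n$, and of the homogeneous coordinate rings of quantum Grassmannians, into themselves were determined by Launois and Lenagan \cite{LL1,LL2}, using localization. Proposition \ref{der} concerns a different algebra and a larger bimodule. The passage from bimodules to the adjoint action is a standard device; see \cite{Kr2} for homogeneous spaces. Our proof was guided by the description of $X$ as a sum of principal series modules of the complex quantum group \cite{VY}.

Two matters are not settled here. In higher rank we treat only operators with polynomial coefficients, and we do not know the Sobolev threshold. Also, Corollary \ref{triples} reduces the existence of a spectral triple to the equivariant case, but we do not decide in general which equivariant operators have compact resolvent.

\begin{thebibliography}{99}\small
\bibitem{Co} {\sc A. Connes}, {\it Noncommutative geometry and reality}, J. Math. Phys. 36 (1995) 6194--6231.
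\bibitem{DDLW} {\sc L. D\k abrowski, F. D'Andrea, G. Landi, E. Wagner}, {\it Dirac operators on all Podle\'s quantum spheres}, J. Noncommut. Geom. 1 (2007) 213--239.
\bibitem{DS} {\sc L. D\k abrowski, A. Sitarz}, {\it Dirac operator on the standard Podle\'s quantum sphere}, Banach Center Publ. 61 (2003) 49--58, math/0209048.
\bibitem{DD} {\sc F. D'Andrea, L. D\k abrowski}, {\it Dirac operators on quantum projective spaces}, Commun. Math. Phys. 295 (2010) 731--790.
\bibitem{DOS} {\sc B. Das, R. \'O Buachalla, P. Somberg}, {\it A Dolbeault--Dirac spectral triple for quantum projective space}, arXiv:1903.07599.
\bibitem{HK} {\sc I. Heckenberger, S. Kolb}, {\it The locally finite part of the dual coalgebra of quantized irreducible flag manifolds}, Proc. London Math. Soc. 89 (2004) 457--484.
\bibitem{Ja} {\sc J. C. Jantzen}, {\it Lectures on Quantum Groups}, Amer. Math. Soc., 1996.
\bibitem{Jo} {\sc A. Joseph}, {\it Quantum Groups and Their Primitive Ideals}, Springer, 1995.
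\bibitem{Kr1} {\sc U. Kr\"ahmer}, {\it Dirac operators on quantum flag manifolds}, Lett. Math. Phys. 67 (2004) 49--59.
\bibitem{Kr2} {\sc U. Kr\"ahmer}, {\it On the Hochschild (co)homology of quantum homogeneous spaces}, arXiv:0806.0267.
\bibitem{LL1} {\sc S. Launois, T. H. Lenagan}, {\it The first Hochschild cohomology group of quantum matrices and the quantum special linear group}, math/0608679.
\bibitem{LL2} {\sc S. Launois, T. H. Lenagan}, {\it Derivations and the first Hochschild cohomology group of the quantum grassmannian}, arXiv:2401.10159.
\bibitem{Lu} {\sc G. Lusztig}, {\it Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem{Ma} {\sc M. Matassa}, {\it The Parthasarathy formula and a spectral triple for the quantum Lagrangian Grassmannian of rank two}, arXiv:1810.06456.
\bibitem{MS} {\sc E. F. M\"uller, H.-J. Schneider}, {\it Quantum homogeneous spaces with faithfully flat module structures}, Israel J. Math. 111 (1999) 157--190.
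\bibitem{SW} {\sc K. Schm\"udgen, E. Wagner}, {\it Dirac operator and a twisted cyclic cocycle on the standard Podle\'s quantum sphere}, J. Reine Angew. Math. 574 (2004) 219--235.
\bibitem{Sch} {\sc H.-J. Schneider}, {\it Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. 72 (1990) 167--195.
\bibitem{SV} {\sc S. Skryabin, F. Van Oystaeyen}, {\it The Goldie theorem for $H$-module algebras}, J. Algebra 305 (2006) 292--320.
\bibitem{VY} {\sc C. Voigt, R. Yuncken}, {\it Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Math. 2264, Springer, 2020.
\end{thebibliography}
\end{document}
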